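# Superlinear acceleration of trapped particles and beams

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask how large a velocity a δ-functional potential of fixed strength can give to a quantum particle in time $T$, if the trajectory of the potential is chosen freely. Uniform acceleration is known to yield a velocity $\sim T/\ln T$ when an attractive potential pulls the particle, and $\sim T^{1/4}$ when a repulsive one pushes it. Three results are proved. (i) No trajectory that keeps the particle trapped throughout can do better than linear growth in $T$. (ii) In the pulling scenario, a velocity $\sim T^{3/2}$ is nevertheless attainable, and the particle ends in the moving bound state with probability arbitrarily close to one. It is emitted as a self-imaging train of narrow spikes and then reabsorbed. (iii) The same law holds in the pushing scenario, where a velocity $\sim T/(\ln T)^4$ can also be reached without releasing the particle. The results apply equally to paraxial beams steered by a narrow meandering stripe.

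## 1. Introduction

Moving a single atom with a shallow trap involves a compromise between speed and loss. Granot and Malomed [1] quantified it for a uniformly accelerated δ-function, finding the life time of the trapped state and the largest velocity reached before it decays. Their model also describes a light beam deflected by a bent waveguide.

Later studies have considered piecewise constant accelerations [2], the competition between tunneling and switching losses [3], and numerically optimized motion of optical traps [4,5]. Atoms have also been thrown by one accelerating tweezer and caught by another [6]. In these schemes the particle gains its velocity by being dragged, and the velocity grows at most linearly with the available time. The corresponding transport time grows as the square root of the distance [5]. We have not found a faster law in the literature for a trap of bounded strength.

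The objective of this work is to show that, in the model of Ref. [1], the linear law can be broken by a power of the time. (i) In Section 2 we formulate the problem and prove the linear bound for every trajectory that keeps the particle trapped. (ii) In Section 3 we construct a wave which is a train of spikes along two different world lines. In Section 4 we use it to accelerate the bound state to velocity $V$ in a time of order $V^{2/3}$. (iii) Section 5 treats the repulsive potential. Section 6 concludes the paper.

Several ingredients are borrowed. Time-averaged potentials can be "painted" by a fast beam [7]. Emission of a time-symmetric wave followed by time-reversed absorption is the state-transfer scheme of Cirac *et al.* [8], and shaping a coupling to match a prescribed wave is standard for optical memories [9]. We also use the Talbot effect [10] and the expanding solutions of Berry and Klein [11]. For extended lattices, modulation [12] and Talbot revivals [13] have been used to transfer momentum. The new elements are the wave of Section 3 and the scaling law it makes possible.

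## 2. The model

### 2.1. The laboratory reference frame

With $\hbar=m=1$, the Schrödinger equation is

$$i\psi_t=-\tfrac12\psi_{xx}-\varepsilon\,\delta(x-X(t))\,\psi .\tag{1}$$

The only control is the smooth trajectory $X(t)$, whose speed is not restricted. Measuring lengths in units of $1/|\varepsilon|$ and times in units of $1/\varepsilon^2$, we set $\varepsilon=1$ (pulling) or $\varepsilon=-1$ (pushing). For $\varepsilon=1$ the bound state is $\phi_0=e^{-|x|}$. If the trap moves at velocity $V$ after time $T$, the probability that it carries the particle is

$$\mathcal P=\Big|\int e^{-iVx}\phi_0(x-X(T))\,\psi(x,T)\,dx\Big|^2 .\tag{2}$$

Eliminating the acceleration from Eqs. (27), (28), (45) and (46) of Ref. [1] gives, for large $T$,

$$v_{\max}\approx\frac{2T}{3\ln T}\quad\text{(pulling)},\qquad v_{\max}\sim T^{1/4}\quad\text{(pushing)}.\tag{3}$$

**Main result.** *Let $\varepsilon=1$ and $\psi(x,0)=\phi_0(x)$. For each $\eta\in(0,1)$ there is a constant $C_\eta$ with the following property. For every $V\ge1$ there are a time $T$ and a smooth trajectory, with $X=0$ for $t\le0$ and $X=V(t-T/2)$ for $t\ge T$, such that*

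$$T\le C_\eta V^{2/3},\qquad \mathcal P\ge1-\eta .\tag{4}$$

Below, $\|\cdot\|$ is the $L^2(dx)$ norm. We use Kisyński's theorem [14]: a uniformly semibounded family of closed quadratic forms, with a fixed domain and twice continuously differentiable in time, generates a unique unitary propagator which acts continuously on that domain. It applies, with domain $H^1$, to Eq. (1) in the coordinate $x-X(t)$, and to the other potentials used here. For $H^1$ data the solution in a potential $W$ is therefore bounded and continuous, and satisfies

$$\psi(x,t)=\psi^0(x,t)-i\int_0^t\!\!\int G(x-y,t-t')\,W(y,t')\,\psi(y,t')\,dy\,dt',\tag{5}$$

where $\psi^0$ is the free solution and $G(x,t)=(2\pi it)^{-1/2}e^{ix^2/2t}$.

### 2.2. The limit for a particle that stays trapped

On a time interval of length $\Delta$, let $\mathcal R$ map an initial state to the values of its free evolution on the trajectory. The kernel of $\mathcal R\mathcal R^*$ has modulus $(2\pi|t-t'|)^{-1/2}$. By Schur's test, this operator and its retarded part have norms at most $\kappa=2(\Delta/\pi)^{1/2}$.

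Let $\kappa<1$. Setting $x=X(t)$ in Eq. (5) shows that $\psi(X(t),t)$ has $L^2(dt)$ norm at most $\kappa^{1/2}/(1-\kappa)$. Since $\|\mathcal R^*\|\le\kappa^{1/2}$, a second use of Eq. (5) gives, for every trajectory,

$$\|\psi(t+\Delta)-e^{i\Delta\partial_x^2/2}\psi(t)\|\le\frac{\kappa}{1-\kappa}.\tag{6}$$

We call the particle *trapped with velocity* $U$ if its momentum lies in $[U-2,U+2]$ with probability at least $2/3$. This holds whenever it occupies a bound state moving at velocity $U$ with probability at least $0.9$. Indeed, $\phi_0$ has weight below $0.041$ outside $[-2,2]$, and $(\sqrt{0.1}+\sqrt{0.041})^2<1/3$.

For $\Delta\le1/200$, the right-hand side of Eq. (6) is below $0.09$. Free motion conserves momentum, and $(\sqrt{2/3}-0.09)^2>1/2$, so the momentum intervals at times $t$ and $t+\Delta$ must intersect. Thus $U$ changes by at most 4 in each step. A particle that stays trapped while its velocity goes from $0$ to $V$ obeys

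$$V\le800\,T+4.\tag{7}$$

### 2.3. Painted potentials

Consider, on a finite time interval, $W=-\varepsilon w$ with $w\ge0$ and $\int w\,dx\le1$. Let $w$ be either smooth and compactly supported in $x$, or a smooth function of time multiplied by $\delta(x)$.

*For a given initial state, Eq. (1) reproduces the evolution in $W$ to any prescribed accuracy, uniformly in time, for a suitable smooth $X(t)$. The trajectory may be prescribed near both ends of the interval.*

To prove this, add $(1-\int w\,dx)\rho(x)$ to $w$, where $\rho$ is a smooth, compactly supported probability density. If $\rho$ is flat enough, the solution changes arbitrarily little. We may thus assume that $w$ has unit mass.

Divide the time interval into $N$ equal parts. In each part, let $X_N$ run uniformly through the quantiles of $w$, taken at the start of that part. Alter $X_N$ on a set of times of measure at most $1/N$ to make it smooth and to meet the end conditions. The measures $\delta(x-X_N(t))\,dx\,dt$ then converge weakly to $w\,dx\,dt$.

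By unitarity it suffices to consider $H^1$ data. Iterate Eq. (5) and take the scalar product with a function in $H^1$, whose free evolution is $f^0$. The $n$-th term is the integral, against $n$ copies of the measure, of

$$\overline{f^0(x_n,t_n)}\;\prod_{l=1}^{n-1}G(x_{l+1}-x_l,\,t_{l+1}-t_l)\;\psi^0(x_1,t_1),\qquad t_1<\dots<t_n .\tag{8}$$

This is bounded by $C^n\prod(t_{l+1}-t_l)^{-1/2}$, whose time integral is at most $C'^n/\sqrt{n!}$. Hence the series converges uniformly in $N$, and nearly coincident times contribute uniformly little to each term. Away from such times the integrand is bounded and continuous, so each term converges as $N\to\infty$.

The wave functions therefore converge weakly at each time. Their norms are equal, so they also converge in norm. Applying Eq. (6) between the points of a fine time grid makes the convergence uniform in time.

### 2.4. The moving reference frame

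Let $D=i\partial_t+\frac12\partial_x^2$. A packet moving at velocity $-v$ is described by the coordinate $\xi=x+vt$ and the phase $\Phi=-vx-v^2t/2$. For any function $f$,

$$D(e^{in\Phi}f)=e^{in\Phi}\Big[\tfrac12n(1-n)v^2f+i(f_t-nvf_x)+\tfrac12f_{xx}\Big].\tag{9}$$

Approximate solutions are controlled by unitarity. The distance between a function $\Psi$ and an exact solution in a real potential $W$ grows by at most $\int\|(D-W)\Psi\|\,dt$.

## 3. Self-imaging solutions

We will convert a packet with velocity $-v$ into a long wave $u$ that is nearly at rest, and then convert $u$ into a packet with velocity $+v$. Each conversion requires a potential of size $v|u|$ across the packet. At a given probability, $\int|u|\,dx$ is small if $u$ consists of narrow spikes. We therefore need a wave that is a train of spikes on both lines $x=\pm vt$, whereas ordinary Talbot images lie on lines of constant $t$.

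Fix $\tau\in(0,1]$ and two smooth, compactly supported functions of unit norm: $g\ge0$ on $(1,2)$, and a real even $c$ on $(-1,1)$. Let $J=\lambda\sqrt v$, where $0<\lambda\le1$ and $v$ is large. For $-3\tau\le t\le0$ define

$$u=A(x)\sum_{j\in\mathbb Z}c_je^{iS_j},\qquad A=\frac{g(x/v\tau)}{\sqrt{v\tau}},\qquad c_j=\frac{c(j/J)}{\sqrt J},\tag{10}$$

$$S_j=j\theta-2\pi j^2z+\frac{8\pi^2j^3(1-z^2)}{\theta},\qquad \theta=4\sqrt{\pi vx},\qquad z=\frac{vt}{x}.\tag{11}$$

On the lines $z=\pm1$ we have $S_j=j\theta$ modulo $2\pi$, so the harmonics add up to spikes. At $t=0$ the phase is odd in $j$, so **$u(x,0)$ is real**.

From now on, $\lesssim$ and $O(\cdot)$ involve constants independent of $v$, $\lambda$ and $t$. The symbol $o(1)$ refers to $v\to\infty$ at fixed $\lambda$, uniformly in $t$. On the support of $u$, the quantities $x$ and $\theta$ are of order $v$, the derivative $\theta'$ is of order 1, and $|z|\le3$.

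**The wave is nearly free.** We have $x\,\partial_xS_j=j\theta/2+2\pi j^2z+4\pi^2j^3(5z^2-1)/\theta$ and $vx=\theta^2/16\pi$. The terms in $j^2$ and $j^3$ then cancel in the Hamilton–Jacobi expression:

$$H_j\equiv\partial_tS_j+\tfrac12(\partial_xS_j)^2=\frac1{x^2}\Big[2\pi^2j^4(6z^2-1)+\frac{8\pi^3j^5z(5z^2-1)}{\theta}+\frac{8\pi^4j^6(5z^2-1)^2}{\theta^2}\Big].\tag{12}$$

Thus $H_j=O(\lambda^4)$ for $|j|\le J$.

To sum over $j$, cover the support by $O(v)$ cells $I$, on each of which $\theta$ grows by $2\pi$, and choose a point $x_I$ in each. For any coefficients $f_j(x)$, the inequalities of Minkowski and the identity of Parseval give

$$\Big\|\sum_jf_je^{ij\theta}\Big\|_{L^2(I)}=\big(1+O(v^{-1})\big)|I|^{1/2}\|f(x_I)\|_{\ell^2}+O\Big(\sup_I\|f'\|_{\ell^2}\Big).\tag{13}$$

Note that $\partial_x(S_j-j\theta)=O(\lambda^2)$. For $u$, the coefficients are $f_j=Ac_je^{i(S_j-j\theta)}$. For $Du$, the factor $A$ is replaced by

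$$-H_jA+iA'\partial_xS_j+\tfrac i2A\,\partial_x^2S_j+\tfrac12A''.$$

This expression and its $x$-derivative are $O\big(v^{-1/2}(\lambda^4+J/v)\big)$. Summing the squares of Eq. (13) over the cells yields

$$\|u\|=1+O(\lambda^2)+o(1),\qquad\|Du\|\lesssim\lambda^4+o(1).\tag{14}$$

**The wave consists of spikes near $x=-vt$.** Fix $B$ and let $Z$ be the moving zone $|\xi|\le B$. Substituting $z=-1+\xi/x$ gives $u=AJ^{-1/2}\sum_jF(j/J,x,\xi)e^{ij\theta}$, where

$$F(y,x,\xi)=c(y)\exp\Big[-\frac{2\pi iJ^2\xi}{x}y^2+\frac{8\pi^2iJ^3}{x\theta}\Big(2\xi-\frac{\xi^2}{x}\Big)y^3\Big].\tag{15}$$

Since $J^2\le v$, all derivatives of $F$ are bounded in $Z$. Put

$$K(x)=\frac1{1+J^2\sin^2(\theta/2)},\qquad h=\sqrt{J/v}=\lambda^{1/2}v^{-1/4},$$

with $K=0$ outside $[v\tau,2v\tau]$. Two summations by parts bound the sum over $j$ by $O(JK)$. Each $x$-derivative costs a factor $O(J)$, and $\partial_t=v\partial_\xi$ costs $O(v)$. Hence, in $Z$,

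$$|u|\le C_0hgK,\qquad|u_x|\lesssim JhK,\qquad|u_{xx}|\lesssim J^2hK,\qquad|u_t|\lesssim vhK.\tag{16}$$

Here and below $g$ stands for $g(x/v\tau)$. The mean of $K$ over a period of $\theta$ is $(1+J^2)^{-1/2}$, and $Z$ meets $O(1)$ cells. Writing $\|\cdot\|_Z$ for the norm on $Z$, we obtain

$$\int_ZK\,dx\lesssim J^{-1},\qquad\|K\|_Z\lesssim J^{-1/2},\qquad\|u\|_Z\lesssim v^{-1/2}.\tag{17}$$

## 4. The pulling scenario

### 4.1. Emission by a weak potential

The central step is the following statement.

*Let $\beta\ge0$ be smooth, compactly supported and of unit norm, and let $0<\sigma\le1/10$ and $s=\pm1$. There are $\tau\le1$, $C_1$ and $v_0$ such that, for each $v\ge v_0$, some smooth, compactly supported potential $W$ on $-3\tau\le t\le0$ satisfies*

$$sW\ge0,\qquad\int|W|\,dx\le C_1v^{1/4},\tag{18}$$

*and takes the state $e^{-ivx}\beta(x-3v\tau)$ to within $7\sigma$ of a real function times a constant phase.*

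Set $\tau=\min(1,\sigma/\|\beta''\|)$. Choose a smooth $\chi(\xi)$ with $0\le\chi\le1$, equal to 1 on the support of $\beta$ and supported in $[-B,B]$. Implied constants may now depend on $\sigma$, $\beta$ and $\chi$. We take $\lambda$ small and then $v$ large, so that in particular $|\,\|u\|-1|\le\sigma/2$.

**The ansatz.** We seek a solution close to $b+\Theta u$, where

$$b=E\beta(\xi)m,\qquad\Theta^2=\sigma^2+\int_{-\infty}^{\xi}\beta^2,\qquad m^2=\sigma^2+\int_{-\infty}^x|u|^2,\tag{19}$$

and $E=e^{i(\Phi+\gamma)}$, with a real phase $\gamma$ defined below. Both $\Theta$ and $m$ lie between $\sigma$ and 2. As the packet $b$ moves to the left across the support of $u$, it is depleted and leaves $u$ behind.

**The potential.** It consists of a grating, which drives the conversion, and an offset $P$, which fixes the sign. Define

$$Q=\Lambda gK,\qquad\bar Q=\Lambda g\,(1+J^2)^{-1/2},\qquad\Lambda=2C_0\sigma^{-2}vh.\tag{20}$$

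With $\tilde\beta=\beta+v^{-1/4}\chi$ and $\beta_*=1+\max\beta$, let

$$P=s\big[\tilde\beta Q+(\beta_*\chi-\tilde\beta)\bar Q\big].\tag{21}$$

Both terms in the bracket are nonnegative. The second makes the average offset uniform across the packet. The offset is absorbed by the phase

$$\gamma=\frac sv\Big[\tilde\beta(\xi)\Gamma(x)+\beta_*\int_{-\infty}^x\bar Q\Big],\qquad\Gamma(x)=\int_{-\infty}^x(Q-\bar Q),\tag{22}$$

which satisfies $\gamma_t-v\gamma_x=-P$ on the support of $\beta$. Finally, set

$$W=P+\Omega\bar E+\bar\Omega E,\qquad\Omega=\frac um\Big[\frac{iv\beta}{2\Theta}-s\chi Q\Theta\Big].\tag{23}$$

By Eq. (16), the first part of $\Omega$ has modulus at most $\beta Q/4$. The second is $O(h\chi Q)$, which is at most $v^{-1/4}\chi Q/4$ for small $\lambda$. Therefore $|W-P|\le|P|/2$, and $W$ has the sign $s$. By Eq. (17), $\int|W|\,dx\lesssim\Lambda/J\lesssim\lambda^{-1/2}v^{1/4}$. This proves Eq. (18) once $\lambda$ is fixed.

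**Bounds on $m$ and $\gamma$.** The definition of $m$ gives

$$2mm_x=|u|^2,\qquad 2mm_t=-\operatorname{Im}(\bar uu_x)+2\int_{-\infty}^x\operatorname{Im}(\bar u\,Du).$$

It follows from Eqs. (14), (16) and (17) that $m_x$, $m_{xx}$ and $m_t$ are $O(1)$ in $Z$, and

$$\|m_x\|_Z+\|m_{xx}\|_Z=o(1),\qquad\|m_t\|_Z\lesssim\lambda^4+o(1).\tag{24}$$

The primitive of $K-(1+J^2)^{-1/2}$ with respect to $\theta$ is periodic and $O(1/J)$, while $g/\theta'$ has total variation $O(1)$. Integration by parts gives $|\Gamma|\lesssim\Lambda/J$. We also have $|K'|\lesssim JK$ and $|K''|\lesssim J^2K$ on the support of $g$. Hence

$$|\gamma_x|\lesssim h(K+J^{-1}),\qquad|\gamma_{xx}|\lesssim Jh(K+J^{-1}),\qquad|\gamma_t|\lesssim v.\tag{25}$$

**The residual.** Equation (9) with $n=1$ gives

$$Db=Pb-\frac{ivE\beta|u|^2}{2m}+E\big(\tfrac12\beta''m+r\big),\tag{26}$$

where

$$r=i\beta m_t+\beta'm_x+\tfrac12\beta m_{xx}+i\gamma_x(\beta m)_x+\tfrac12(i\gamma_{xx}-\gamma_x^2)\beta m.$$

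Since $J^{1/2}h=\lambda$, Eqs. (24) and (25) imply $\|r\|\lesssim\lambda+o(1)$. Next, $\Theta'=\beta^2/2\Theta$, so Eq. (23) gives

$$\Omega\beta m=iv\Theta'u-s\beta Q\Theta u,\qquad\bar\Omega E\Theta u=-\frac{ivE\beta|u|^2}{2m}-\frac{sE\chi Q\Theta^2|u|^2}{m}.$$

The terms proportional to $v$ here cancel those in $Db$ and $D(\Theta u)$. What remains is

$$\begin{aligned}(D-W)(b+\Theta u)={}&-\mathcal N+\tfrac12E\beta''m+Er+\Theta Du+\big(\Theta'u_x+\tfrac12\Theta''u\big)\\&-(P-s\beta Q)\Theta u+sE\chi Q\Theta^2|u|^2/m,\end{aligned}\tag{27}$$

with $\mathcal N=\bar\Omega E^2\beta m+\Omega\bar E\Theta u$. The term containing $\beta''$ has norm at most $\|\beta''\|$, and the next two were estimated above. By Eqs. (16) and (17), the last three have norms bounded, up to constants, by

$$J^{1/2}h+v^{-1/2}=\lambda+o(1),\qquad\Big(\frac{\Lambda}{v^{1/4}}+\frac\Lambda J\Big)v^{-1/2}\lesssim\lambda^{1/2}+o(1),\qquad\Lambda hv^{-1/2}\lesssim\lambda .$$

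The term $\mathcal N$ is large but nonresonant. It has the form $e^{2i\Phi}f_++e^{-i\Phi}f_-$, where $f_\pm$ are supported in $Z$. The bounds already obtained give

$$|f_\pm|\lesssim\Lambda K,\qquad|\partial_xf_\pm|\lesssim J\Lambda K,\qquad|\partial_x^2f_\pm|\lesssim J^2\Lambda K,\qquad|\partial_tf_\pm|\lesssim v\Lambda K,$$

and $\|\Lambda K\|_Z\lesssim v^{1/2}$. For both $n=2$ and $n=-1$, the first coefficient in Eq. (9) equals $-v^2$. Consequently,

$$\|D(-\mathcal N/v^2)-\mathcal N\|\lesssim Jv^{-1/2}=\lambda,\qquad\|W\mathcal N/v^2\|\lesssim\Lambda v^{-3/2}=o(1).$$

The corrected ansatz $\Psi=b+\Theta u-\mathcal N/v^2$ thus satisfies

$$\|(D-W)\Psi\|\le\|\beta''\|+O(\lambda^{1/2})+o(1).\tag{28}$$

For small $\lambda$ and large $v$, the time integral of this residual is at most $4\sigma$.

**The end points.** At $t=-3\tau$ the zone $Z$ lies to the right of the support of $u$. Then $\mathcal N=0$ and $\Theta u=\sigma u$. On $Z$ we have $m=(\sigma^2+\|u\|^2)^{1/2}$ and $\gamma=\text{const}+o(1)$. So $\Psi$ is within $2\sigma$ of the prescribed initial state, up to a constant phase.

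At $t=0$ the zone lies to the left of the support of $u$, and

$$\Psi=\sigma E\beta+(1+\sigma^2)^{1/2}u(x,0).$$

This is within $\sigma$ of a real function. The three errors add up to $7\sigma$, which proves the statement.

### 4.2. The complete trajectory

Let $\sigma=\sqrt\eta/24$, and choose $\beta$ as above with $\|\beta-\phi_0\|\le\sigma$. Put $L=C_2V^{1/3}$, where $C_2\ge1$ is fixed below. The motion has three stages.

*Expansion.* For $\ell(t)=1+\sigma t/L$, substitution shows that

$$\psi=\ell^{-1/2}\exp\Big(-\frac{|x|}{\ell}+\frac{i\sigma x^2}{2L\ell}+i\int_0^t\frac{dt'}{2\ell^2}\Big)\tag{29}$$

solves the Schrödinger equation with potential $-\delta(x)/\ell(t)$, cf. Ref. [11]. We stop at $\ell=L$, which takes a time less than $L^2/\sigma$. Since $\|x^2\phi_0\|=\sqrt{3/2}$, dropping the quadratic phase costs less than $\sigma$ at each end. We paint this potential with accuracy $\sigma$, using Section 2.3. Up to a constant phase, the resulting state is within $4\sigma$ of $L^{-1/2}\beta(x/L)$.

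*Emission.* Pass to the frame moving at velocity $V/2$, and measure lengths in units of $L$ and times in units of $L^2$. The packet then has velocity $-v$, with $v=VL/2$, and Section 4.1 applies with $s=-1$. In the original units the potential is $L^{-2}W(x/L,t/L^2)$. Its integrated strength is at most

$$C_1v^{1/4}/L\le C_1C_2^{-3/4}.$$

Choose $C_2$ so large that this does not exceed 1 and that $v\ge v_0$ for all $V\ge1$. The potential can then be painted with accuracy $\sigma$, with the trap finally at rest in this frame. The stage lasts at most $3L^2$. At its end, which we call $t=T/2$, the state is within $12\sigma$ of a real function times a phase $e^{i\alpha}$.

*Recapture.* In the same frame, continue the trajectory by $X(t)=X(T-t)$. Then $\bar\psi(x,T-t)$ also solves Eq. (1). At $t=T/2$ we have $\|\psi-e^{2i\alpha}\bar\psi\|\le24\sigma$, so by unitarity

$$\|\psi(T)-e^{2i\alpha}\bar\psi(0)\|\le24\sigma.$$

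In this frame $\psi(0)$ is the bound state with velocity $-V/2$. Its complex conjugate is the bound state with velocity $+V/2$, centered at the same point. Returning to the laboratory frame, we have $X=V(t-T/2)$ for $t\ge T$, and

$$\mathcal P\ge1-(24\sigma)^2=1-\eta,\qquad T\le2(3+1/\sigma)\,C_2^2\,V^{2/3}.$$

This proves Eq. (4).

### 4.3. Consequences and physical estimates

With $\varepsilon$ restored, the attainable velocity satisfies

$$v_{\max}\ge C_\eta^{-3/2}\,\varepsilon^4\,T^{3/2}\tag{30}$$

for large $\varepsilon^2T$. This exceeds the pulling law (3) by a factor of order $(\varepsilon^2T)^{1/2}\ln(\varepsilon^2T)$. It also exceeds the bound (7), so releasing the particle is necessary. The mean acceleration $V/T$ grows at least as $V^{1/3}$, although a uniform acceleration of that size would quickly destroy the bound state [1].

Transport from rest to rest over a large distance $d$ is faster too. Accelerate to $V=(d/C_\eta)^{3/5}$, coast, and reverse the acceleration. The total time is $O(d^{2/5})$, and the loss is at most $4\eta$.

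These laws do not conflict with the square-root law of Ref. [5]. A fixed smooth well exerts a bounded force, so the mean momentum can grow only linearly. A well of finite width can imitate our scheme only if it resolves the grating period, which is of order $1/V$. For the rubidium example of Ref. [1], with a 1 Å well and a 1 nm bound state, this means $V\lesssim10$, or several m/s. We do not claim a gain in that range, since our constants are not optimized. In optics, with $t$ the propagation distance, $W$ may be realized directly as an index pattern of bounded cross-sectional integral.

## 5. The pushing scenario

For $\varepsilon=-1$ there is no bound state, so the initial packet is chosen to suit the motion, as in Ref. [1]. Let it have any nonnegative normalized profile, for instance the Airy profile of that work, scaled to the width $L=C_2V^{1/3}$. Approximate the profile by a smooth, compactly supported $\beta$.

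The emission stage with $s=+1$, followed by recapture, returns the same packet with velocity $V$ and with any prescribed fidelity below one. It takes a time at most $6L^2$. The pushing law $v_{\max}\sim T^{1/4}$ is thereby replaced by a velocity of order $T^{3/2}$.

A large gain is possible even if the particle must stay trapped. Let $y=x-at^2/2$, and let $\chi_1$ be a smooth cutoff with $0\le\chi_1\le1$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. For $R\ge1$, take

$$W=\chi_1(y/\ell)\Big[\frac{y^2}{2\ell_0^4}+a(2\ell-y)\Big],\qquad\ell_0=6R^3,\quad\ell=R\ell_0,\quad a=\frac1{16\ell^2}.\tag{31}$$

Then $W\ge0$ and $\int W\,dx\le\frac49+\frac12<1$, so the repulsive δ-function can paint this potential.

In the accelerating frame the total potential is $W+ay$. For $|y|\le\ell$ it is harmonic, with ground state $(\pi\ell_0^2)^{-1/4}e^{-y^2/2\ell_0^2}$. For $|y|>\ell$ it differs from the harmonic potential by at most $(y/\ell_0)^2$. The Gaussian therefore solves the stationary equation with a residual of norm $O(e^{-R^2/4})$.

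Choose $R^2=8\ln T$. The particle then stays within $O(1/T)$ of the accelerating Gaussian throughout $0\le t\le T$, and reaches

$$V=aT=\text{const}\cdot\frac{T}{(\ln T)^4}.\tag{32}$$

By Eq. (7), this is optimal up to the logarithmic factor among motions that keep the particle trapped.

## 6. Conclusion

We have studied the acceleration of a quantum particle by a δ-functional potential that follows an arbitrary smooth trajectory. (i) A particle that stays trapped gains velocity at most linearly in time. (ii) An attractive potential can bring its bound state to a velocity of order $T^{3/2}$, with arbitrarily small loss, by emitting and reabsorbing a self-imaging wave. Uniform acceleration gives $T/\ln T$. (iii) A repulsive potential also reaches $T^{3/2}$, or $T/(\ln T)^4$ without release, compared with $T^{1/4}$ under uniform acceleration.

We have not shown that the exponent $3/2$ is optimal. In our construction it is set by the requirement $J^2\ll v$, which limits both the residual (12) and the spreading of a spike across the packet. The trajectories oscillate rapidly, and the proof gives no explicit bound on their speed. It would be of interest to find the best law under such a bound, and to decide whether the logarithm in Eq. (3) can be removed for a pulled particle that is never released.
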